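\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,array}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\be}{\mathfrak b}
\newcommand{\ut}{\mathfrak u}
\newcommand{\te}{\mathfrak t}
\newcommand{\z}{\mathfrak z}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cox}{\mathsf c}
\newcommand{\hot}{\mathsf{ht}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\ap}{\alpha}
\newcommand{\ov}{\overline}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Nilpotent orbits and periodic gradings of simple Lie algebras}
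\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted Dynkin diagram, periodic automorphism, height of a root, closure order}
\subjclass[2020]{17B08, 17B70, 17B22}

\begin{abstract}
Let $\sigma$ be an automorphism of order $m$ of a complex simple Lie algebra $\g$, $e_\sigma$ a regular
nilpotent element of $\g^\sigma$, and $h$ its dominant characteristic in $\g$. For $m=2$, Panyushev proved
that the zeros of the weighted Dynkin diagram of $e_\sigma$ are isolated. For arbitrary $m$, we prove that
$\gamma(h)\ge 1$ for all roots $\gamma$ of height at least $m$. We also find, for every $\g$ and $m$, the
exact height from which $\gamma(h)\ge 2$ holds for all automorphisms of order at most $m$. If $m$ is a prime
or has no bad prime factor, it follows that there is a smallest orbit among the corresponding orbits
$G{\cdot}e_\sigma$. When $m=2$ or $m$ has no bad prime factor, we obtain a converse: the inequalities
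$\gamma(h)\ge 2$ characterise the nilpotent orbits that have some $e_\sigma$ in their closure.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, $G$ its adjoint group, and $\sigma$ an automorphism of $\g$ of
finite order $m$. The regular nilpotent elements of the reductive subalgebra $\g_0=\g^\sigma$ lie in a
single $G$-orbit. Write $e_\sigma$ for one of them, $\D(e_\sigma)$ for its weighted Dynkin diagram, and $h$
for its dominant characteristic. We consider two questions:

(a) \quad what restrictions does the order of $\sigma$ impose on $\D(e_\sigma)$?

(b) \quad which nilpotent orbits have in their closure some $e_\sigma$ with $\sigma$ of order at most $m$?

\noindent
For involutions, question (a) was studied by Panyushev. He proved that the zeros of $\D(e_\sigma)$ are
isolated, and that the nilradical of the centraliser of $e=e_\sigma$ satisfies
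$\dim\g^e_{\sf nil}\le 2\,\rk\,\g_0$, with equality only if $\g_0$ is semisimple \cite[Theorem\,3.5]{P}.
We extend this theorem to all periodic automorphisms, inner or outer, in a form that also controls the
labels $1$ and that admits a converse.

Call a positive integer $n$ {\it tame\/} for $\g$ if it is prime to all coefficients of the highest root,
or if $\g$ is symplectic. So every $n$ is tame in types $\mathbf A$ and $\mathbf C$. The tame numbers are
the odd ones in types $\mathbf B$ and $\mathbf D$, those prime to $30$ for $\mathbf E_8$, and those prime
to $6$ for the other exceptional types. Set
\begin{equation}\label{eq:sharp}
 m^\sharp=\min\{n\ge m \mid n \text{ is tame or prime}\},
\end{equation}
with one exception: $8^\sharp=8$ for $\mathbf F_4,\mathbf E_6$ and $8^\sharp=9$ for
$\mathbf E_7,\mathbf E_8$. The function $m\mapsto m^\sharp$ is non-decreasing. Our main result,
Theorem~\ref{thm:main}, states that, for every positive root $\gamma$,
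\[
  \hot(\gamma)\ge m\ \Longrightarrow\ \gamma(h)\ge 1, \qquad\qquad
  \hot(\gamma)\ge m^\sharp\ \Longrightarrow\ \gamma(h)\ge 2,
\]
and that $\dim\g^e_{\sf nil}\le m\,\rk\,\g_0-\dim\z(\g_0)$. The first implication says that each connected
component of the set of zeros of $\D(e_\sigma)$ has Coxeter number at most $m$. For $m=2$, this and the
dimension bound give Panyushev's theorem. The threshold $m^\sharp$ is best possible for every $\g$ and every
$m$ below the Coxeter number, see Section~\ref{sect:opt}.

Question (b) is treated in Section~\ref{sect:orbit}. Let $\ut^{(n)}$ be the sum of the root spaces of height
at least $n$, and $\vartheta_n$ the principal inner automorphism of order $n$. If $n^\sharp=n$, we show that
\[
   G{\cdot}\ut^{(n)}=\ov{G{\cdot}e_{\vartheta_n}}\subset \ov{G{\cdot}e_\sigma}
   \quad\text{for every $\sigma$ of order at most $n$.}
\]
If $n$ is tame or $n=2$, then a nilpotent orbit has such an $e_\sigma$ in its closure {\it if and only if\/}
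its dominant characteristic is at least $2$ on all roots of height $n$. In particular, the orbits lying above
$e_\sigma$ for some involution $\sigma$ are exactly those in whose diagram any two adjacent labels add up
to at least $2$. Examples show that neither statement holds for all $n$.

The labels $1$ are the main difficulty. An involution gives an even $e_\sigma$ unless
$\g=\mathfrak{sl}_{2k+1}$ \cite[Proposition\,3.6]{P}, but for $m>2$ this is far from true. We handle
these labels by counting torsion points outside an ideal subarrangement of the Weyl arrangement, using the
theorem of Abe, Barakat, Cuntz, Hoge and Terao~\cite{ABCHT}. The counting method is standard~\cite{At},
and it has been applied to ideal subarrangements before, e.g. in~\cite{ATY}.

Some parts of Section~\ref{sect:orbit} overlap with earlier work. Jakob and Yun~\cite{JY} found, type by type,
the smallest nilpotent orbit for which the isoclinic Deligne--Simpson problem of slope $n/\cox$ is solvable,
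when $n$ is prime to the Coxeter number $\cox$ or $\g$ is classical. This orbit lies below $e_\sigma$ for all
inner $\sigma$ with $\sigma^n=1$, so in those cases the existence of a common lower bound is not new.
Dense orbits of a Borel subgroup in $\ut^{(n)}$ were studied by Goodwin and R\"ohrle~\cite{GR} for classical
groups, by Goodwin~\cite{Go} with a computer for exceptional groups, and in \cite[Section\,4]{P} for $n=2$.
For tame $n$, we get a uniform representative of the dense orbit as a by-product.

\underline{Main notation}. We fix a Cartan subalgebra $\h$ and a Borel subalgebra $\be=\h\oplus\ut$, with
groups $T\subset B$. Then $\Delta\supset\Delta^+\supset\Pi=\{\ap_1,\dots,\ap_r\}$ are the roots, positive
roots and simple roots, numbered as in~\cite{Bou}. Next, $Q$ is the root lattice, $W$ the Weyl group,
$\theta$ the highest root, $\rho^\vee$ the half-sum of the positive coroots, and $\cox=\hot(\theta)+1$.
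We write $[\gamma:\ap]$ for the coefficient of $\ap\in\Pi$ in $\gamma$, and $\mu\preccurlyeq\gamma$ if all
coefficients of $\gamma-\mu$ are non-negative. The set of roots of height $n$ is $\Delta\ang n$, and
$e_\gamma\in\g_\gamma$ is a nonzero root vector. Types $\mathbf B_r$ and $\mathbf D_r$ are taken with
$r\ge3$ and $r\ge 4$, respectively.

\section{Preliminaries on nilpotent orbits and periodic automorphisms}
\label{sect:prelim}

\noindent
Let $x\in\g$ be nilpotent and $\{x,h,y\}$ an $\mathfrak{sl}_2$-triple (with $h=0$ if $x=0$). After
conjugation, $h\in\h$ is dominant, and the numbers $\ap_i(h)\in\{0,1,2\}$ are the labels of $\D(x)$.
Let $\g(i)$ be the $i$-eigenspace of $\mathrm{ad}\,h$ and $\g({\ge}2)=\bigoplus_{i\ge2}\g(i)$. We use two
standard facts, see \cite[Chapters 3 and 4]{CM}:
\begin{equation}\label{eq:std}
 \ov{G{\cdot}x}=G{\cdot}\g({\ge}2), \qquad \dim\g^x_{\sf nil}=\dim\g(1)+\dim\g(2).
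\end{equation}
Every root of height at least $n$ lies above a root of height $n$. So a lower bound for a dominant $h$ on
$\Delta\ang n$ holds on all higher roots as well.

For $s\in T=\mathrm{Hom}(Q,\BC^*)$, put $\Delta^s=\{\gamma\in\Delta\mid \gamma(s)=1\}$. Let $\ap_0=-\theta$
and $\tilde\Pi=\Pi\cup\{\ap_0\}$, and write $\sum_{i=0}^r a_i\ap_i=0$ with $a_0=1$. For $J\subset\tilde\Pi$,
set $a(J)=\sum_{\ap_i\in J}a_i$, so that $a(\tilde\Pi)=\cox$. Recall the {\it Kac coordinates\/}
\cite[\S\,8.6]{Kac}. Any integers $p_0,\dots,p_r\ge0$ with $\sum a_ip_i=m\ge1$ define an element $s\in T$ by
$\ap_i(s)=\exp(2\pi\sqrt{-1}\,p_i/m)$, and $J=\{\ap_i\mid p_i=0\}$ is a base of $\Delta^s$. Every $s\in T$
with $s^m=1$ is $W$-conjugate to an element of this form. Clearly,
\begin{equation}\label{eq:kac}
   m\ge \cox-a(J).
\end{equation}
The case $J=\varnothing$ is Kostant's bound for the order of a regular element~\cite{Ko}. Every
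$J\subsetneq\tilde\Pi$ occurs with equality in \eqref{eq:kac}: take $p_i=1$ for $\ap_i\notin J$.

\begin{lm}\label{lm:enlarge}
If $s\in T$ has order $m\le n$, then there is $s'\in T$ with $(s')^n=1$ and $\Delta^{s'}\subset\Delta^s$.
\end{lm}
\begin{proof}
We may assume that $s$ is given by Kac coordinates. Replace $p_0$ with $p_0+n-m$. This does not
enlarge $J$.
\end{proof}

Now let $\sigma$ be any automorphism of order $m$, with eigenspace decomposition
$\g=\bigoplus_{j\in\BZ_m}\g_j$. Take an $\mathfrak{sl}_2$-triple $\{e_\sigma,h,f\}$ in $\g_0$. Since
$e_\sigma$ is regular in $\g_0$, the centraliser $\te_0$ of $h$ in $\g_0$ is a Cartan subalgebra of $\g_0$,
and every root of $\g_0$ takes a nonzero even value on $h$. The centraliser of $\te_0$ in $\g$ is a Cartan
subalgebra of $\g$ \cite[Lemma\,8.1]{Kac}, which we may take for $\h$. Then $\h^\sigma=\te_0$, and no root
vanishes on $\te_0$. Define $\Delta^+$ by a real regular element of $\te_0$ close to $h$. Then $h$ is
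dominant and $\sigma$ permutes $\Pi$. With these choices, for $\mu\in\Delta^+$,
\begin{equation}\label{eq:obs}
 \text{if $\mu|_{\te_0}$ is a weight of $\te_0$ in $\g_0$, then $\mu(h)\ge2$.}
\end{equation}

For $\g=\mathfrak{sl}_N$ or $\mathfrak{sp}_N$, let $\nu_1,\dots,\nu_N$ be the weights of $\BC^N$ in decreasing
order. In both cases, the positive roots are the differences $\nu_a-\nu_b$ with $a<b$, and
$\hot(\nu_a-\nu_b)=b-a$.

\section{Roots fixed by an element of finite order}
\label{sect:roots}

\noindent
This section concerns root systems only. If $X\subset\Pi$ is connected, then $\Delta_X=\Delta\cap\BZ X$ is an
irreducible root system. Any $s\in T$ restricts to a character of $\BZ X$ whose order divides that of $s$.
We refer to this as {\it passing to\/} $X$.

\begin{prop}\label{prop:cover}
Let $n$ be tame or prime, and let $s\in T$ have order at most $n$. Then, for every $\gamma\in\Delta\ang n$,
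there is $\mu\in\Delta^s\cap\Delta^+$ with $\mu\preccurlyeq\gamma$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:enlarge}, we may assume that $s^n=1$.

(1) Suppose that $n$ is prime to the coefficients of $\theta$. Let
$I=\{\mu\in\Delta^+\mid\mu\preccurlyeq\gamma\}$. By Whitney's formula, the characteristic polynomial of the
arrangement $\{\ker\mu\}_{\mu\in I}$ in $\h$ is
\[
  \chi(q)=\sum_{S\subset I}(-1)^{\#S}q^{\,r-\rk\, S}.
\]
The set $I$ is a lower ideal of $(\Delta^+,\preccurlyeq)$. By \cite[Theorem\,1.1 and Corollary\,1.4]{ABCHT},
for any lower ideal one has $\chi(q)=\prod_{i=1}^r(q-d_i)$, where $(d_i)$ is the partition dual to
$(\#(I\cap\Delta\ang k))_{k\ge1}$. The largest $d_i$ is the maximal height in $I$, which is $n$. Hence
$\chi(n)=0$.

For $S\subset I$, the lattice $\BZ S$ is spanned by the closed subsystem $\Delta\cap\BZ S$. So each
torsion prime of $Q/\BZ S$ divides a coefficient of $\theta$ \cite[I.4]{SS}. Therefore exactly
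$n^{r-\rk\, S}$ elements $t\in T$ satisfy $t^n=1$ and $S\subset\Delta^t$. By inclusion--exclusion,
\[
 \#\{t\in T\mid t^n=1,\ \Delta^t\cap I=\varnothing\}=\chi(n)=0 .
\]
Thus $\Delta^s$ meets $I$.

(2) Suppose that $\g$ is symplectic, and write $\gamma=\nu_a-\nu_{a+n}$. The $n+1$ numbers
$(\nu_a-\nu_b)(s)$, $a\le b\le a+n$, are $n$-th roots of unity. Two of them coincide, say for $b<b'$, and we
take $\mu=\nu_b-\nu_{b'}$.

(3) Suppose that $n$ is prime. Pass to the support $X$ of $\gamma$, which has at most $n$ nodes. By (1), we
may assume that $n$ divides a coefficient of the highest root of $\Delta_X$. Then either $n=2$, or $n=3$ and
$X=\mathbf G_2$. In both cases $\gamma=\beta+(n-1)\ap$ for some $\ap,\beta\in\Pi$, and all $\beta+k\ap$ with
$0\le k<n$ are roots. Either $\ap(s)=1$, or the values $(\beta+k\ap)(s)$ exhaust the $n$-th roots of unity.
\end{proof}

Let us say that $h\in\h$ is {\it adapted\/} to $s\in T$ if $\ap(h)\in\BZ_{\ge0}$ for all $\ap\in\Pi$ and
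$\mu(h)\ge2$ for all $\mu\in\Delta^s\cap\Delta^+$. This property is preserved when we pass to a connected
$X\subset \Pi$.

\begin{prop}\label{prop:adapted}
Suppose that $s\in T$ has order at most $m$ and $h$ is adapted to $s$. Then $\gamma(h)\ge1$ if
$\hot(\gamma)\ge m$, and $\gamma(h)\ge2$ if $\hot(\gamma)\ge m^\sharp$.
\end{prop}
\begin{proof}
If $\gamma\in\Delta^+$ and $\gamma(h)=0$, then $h$ vanishes on the support $X$ of $\gamma$. Hence
$\Delta^s\cap\Delta_X=\varnothing$, and \eqref{eq:kac} applied to $\Delta_X$ gives
$m\ge\cox(X)>\hot(\gamma)$. This is the first assertion.

The second follows from Proposition~\ref{prop:cover} whenever $m^\sharp$ is given by \eqref{eq:sharp}. It
remains to treat $m=8$ for $\mathbf F_4$ and $\mathbf E_r$. Assume that $\hot(\gamma)=8^\sharp$ and
$\gamma(h)=1$, and let $X$ be the support of $\gamma$. Then $X$ is not of classical type. Indeed, $9$ is tame
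for the classical types, and the proper subdiagrams of $\mathbf F_4$ and $\mathbf E_6$ carry no root of
height $8$. After passing to $X$, we have one of the types $\mathbf F_4,\mathbf E_6$ with $\hot(\gamma)\ge8$,
or one of $\mathbf E_7,\mathbf E_8$ with $\hot(\gamma)=9$. Since $\gamma$ now has full support and
$\gamma(h)=1$, there is $\beta\in\Pi$ such that $\mu(h)=[\mu:\beta]$ for all roots $\mu$. In particular,
\begin{equation}\label{eq:beta}
   [\mu:\beta]\ge2 \quad\text{for all }\mu\in\Delta^s\cap\Delta^+ .
\end{equation}
Let $\ell(\beta)$ be the maximal height of a root $\mu$ with $[\mu:\beta]=1$. Then
$\ell(\beta)\ge\hot(\gamma)$, and $\ell(\beta)\le10$ by Proposition~\ref{prop:cover} with $n=11$. The tables
of roots in~\cite{Bou} give the following values of $\ell(\ap_1),\dots,\ell(\ap_r)$:
\[
\begin{array}{ll}
\mathbf F_4:\ 10,6,4,7; & \mathbf E_7:\ 16,13,10,7,9,12,17;\\
\mathbf E_6:\ 11,10,8,6,8,11;\qquad & \mathbf E_8:\ 22,16,12,8,10,13,18,28.
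\end{array}
\]
So $\beta=\ap_1$ for $\mathbf F_4$, \ $\beta\in\{\ap_2,\ap_3,\ap_5\}$ for $\mathbf E_6$, \
$\beta\in\{\ap_3,\ap_5\}$ for $\mathbf E_7$, and $\beta=\ap_5$ for $\mathbf E_8$. We show that in these cases
\eqref{eq:beta} forces $s$ to have order at least $9$. The case of $\mathbf E_8$ follows by passing to
$\mathbf E_7$. Let $\Gamma\subset\Delta^+$ be the base of $\Delta^s$. No two elements of $\Gamma$ differ by
a root, and $\Gamma$ is $W$-conjugate to the set $J$ in \eqref{eq:kac}.

\textbullet\ For $\mathbf F_4$ and $\mathbf E_6$, we have $[\theta:\beta]=2$. The roots with $[\mu:\beta]=2$
are either $\theta$ alone, or the five weights of a standard $\mathfrak{sl}_5$-module. They are long, and any
two of them differ by a root. Hence $J$ is empty or consists of one long root. Then $a(J)\le3$, and the order
of $s$ is at least $12-3$.

\textbullet\ For $\mathbf E_7$, we have $[\theta:\beta]=3$. By \eqref{eq:beta}, no sum of two elements of
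$\Gamma$ is a root, so $\Gamma$ is an orthogonal set. Up to duality, the roots with $[\mu:\beta]=2$ are the
weights of $\wedge^2\BC^6$ (for $\ap_3$) or of $\BC^5\otimes\BC^3$ (for $\ap_5$). Among any four of them, two
differ by a root. The roots with $[\mu:\beta]=3$ are the weights of $\BC^2$ or $\BC^5$, and any two of them
differ by a root. Hence $J$ consists of at most four pairwise non-adjacent nodes of the extended diagram.
Then $a(J)\le 3+3+2+1$, and the order of $s$ is at least $18-9$.
\end{proof}

The next lemma is known. It is contained in Polo's classification \cite[Theorem\,2.1]{Po}, which
completes~\cite{NPP}. We include a short proof by the alcove method, cf.~\cite{So}.

\begin{lm}\label{lm:base}
If $n$ is tame, then every positive root of height divisible by $n$ is a sum of roots of height $n$.
\end{lm}
\begin{proof}
In types $\mathbf A$ and $\mathbf C$, this is clear from the description by the $\nu_a$. Otherwise, we may
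assume that $n$ is prime to $\cox$. This is automatic in the exceptional types. In types $\mathbf B$ and
$\mathbf D$, we regard $\Pi$ as a subdiagram of a larger diagram of the same series whose Coxeter number is a
power of $2$.

Choose integers $u,v$ with $un-v\cox=1$. No root takes an integral value at $x=(u/\cox)\rho^\vee$, so $x$
lies in an open alcove. Let $f_i=\beta_i+l_i$, with $\beta_i\in\Delta$, $l_i\in\BZ$ and $0\le i\le r$, be the
simple affine roots of this alcove, numbered so that $\sum a_if_i=1$. Each $f_i(x)$ is a positive multiple of
$1/\cox$, and $\sum a_i=\cox$. Hence $f_i(x)=1/\cox$, that is, $u\,\hot(\beta_i)+l_i\cox=1$. Multiplying by
$n$, we get
\[
   \hot(\beta_i)+k_i\cox=n, \quad\text{where } k_i=v\,\hot(\beta_i)+nl_i .
\]
As $\hot(\beta_i)<\cox$, all $k_i$ are non-negative. Now let $\hot(\gamma)=qn>0$. The affine root $\gamma-qv$
takes the positive value $q/\cox$ at $x$, so it equals $\sum b_if_i$ with $b_i\in\BZ_{\ge0}$. Then
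$\gamma=\sum b_i\beta_i$ and $\sum b_ik_i=vqn-nqv=0$. Thus only the $\beta_i$ with $k_i=0$ occur in
$\gamma$, and these have height $n$.
\end{proof}

\section{Mixed gradings and the weighted Dynkin diagram of $e_\sigma$}
\label{sect:mixed}

\noindent
We keep the choices made in Section~\ref{sect:prelim}. As in \cite[Section\,3]{P}, we combine the gradings
defined by $\sigma$ and $h$. Here this gives a $\BZ\times\BZ_m$-grading with components
$\g_j(i)=\g_j\cap\g(i)$. Put $d_j(i)=\dim\g_j(i)$. For an involution, all eigenvalues of $h$ in $\g_1$ have
the same parity \cite[Lemma\,3.1]{P}. This fails for $m>2$, and the following estimate takes its place.

\begin{lm}\label{lm:two}
For all $j\in\BZ_m$ and $i\ge1$, one has $d_j(i)+d_j(i+1)\le\rk\,\g_0$.
\end{lm}
\begin{proof}
Write $\g_{j,\mu}$ for the $\te_0$-weight spaces in $\g_j$. The Killing form is positive definite on the real
span of the weights. Let $\mu\ne0$ be a weight of $\g_j$. Choose $x\in\g_{j,\mu}$ and $y\in\g_{-j,-\mu}$ with
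$(x,y)=1$. For any $x'\in\g_{j,\mu}$, the bracket $[x',y]$ lies in $\te_0$ and equals $(x',y)t_\mu$, where
$t_\mu$ is dual to $\mu$. So $x$ and $y$ generate a copy of $\mathfrak{sl}_2$. Consequently, the map
$\mathrm{ad}\,y:\g_{j,\nu}\to\g_{0,\nu-\mu}$ is injective whenever $(\mu,\nu)>0$.

Taking $\nu=\mu$, we see that $\dim\g_{j,\mu}=1$. If $\nu\ne\mu$ is a weight of $\g_j$ with $(\mu,\nu)>0$,
then $\nu-\mu$ is a root of $\g_0$, so $|\nu(h)-\mu(h)|\ge2$. Therefore the weights of
$\g_j(i)\oplus\g_j(i+1)$ have multiplicity one and pairwise non-positive scalar products. They are all
positive on $h$, and hence linearly independent.
\end{proof}

\begin{thm}\label{thm:main}
Let $\sigma$ be an automorphism of order $m$ of a simple Lie algebra $\g$. Let $e$ be a regular nilpotent
element of $\g_0=\g^\sigma$, $h$ its dominant characteristic, and $\gamma\in\Delta^+$.
\begin{enumerate}
\item If $\hot(\gamma)\ge m$, then $\gamma(h)\ge1$. That is, every connected component of the set of zeros of
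$\D(e)$ has Coxeter number at most $m$.
\item If $\hot(\gamma)\ge m^\sharp$, then $\gamma(h)\ge2$.
\item If $n\ge m$ is tame, then $\gamma(h)\ge 2\lfloor \hot(\gamma)/n\rfloor$.
\item $\dim\g^e_{\sf nil}\le m\,\rk\,\g_0-\dim\z(\g_0)$, where $\z(\g_0)$ is the centre of $\g_0$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) and (2). Let $\tau$ be the permutation of $\Pi$, and of $\Delta$, induced by $\sigma$.

\textbullet\ If $\tau=1$, then $\sigma\in T$, and $h$ is adapted to $\sigma$ by \eqref{eq:obs}. So
Proposition~\ref{prop:adapted} applies.

\textbullet\ Suppose that $\tau\ne1$ and $\g=\mathfrak{sl}_N$. Then $m^\sharp=m$ is even, and $\sigma^2\in T$
has order $m/2$. Let $\gamma=\nu_a-\nu_{a+m}$. The $m+1$ numbers $(\nu_a-\nu_b)(\sigma^2)$, $a\le b\le a+m$,
take at most $m/2$ values. So three of them coincide, say for $b<b'<b''$. The positive roots fixed by $\tau$
are the $\nu_i-\nu_{N+1-i}$. Hence at least one of $\nu_b-\nu_{b'}$ and $\nu_{b'}-\nu_{b''}$ is moved by
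$\tau$; call it $\mu$. Then $e_\mu+\sigma(e_\mu)$ is a nonzero vector of $\g_0$ of weight $\mu|_{\te_0}$.
By \eqref{eq:obs}, $\gamma(h)\ge\mu(h)\ge2$.

\textbullet\ Suppose that $\tau\ne1$ and $\g$ is of type $\mathbf D_r$ or $\mathbf E_6$. Rescale the vectors
$e_\ap$, $\ap\in\Pi$, so that $\sigma(e_\ap)=c_\ap e_{\tau\ap}$ with $c_\ap$ constant on $\tau$-orbits. Then
$\sigma$ commutes with the diagram automorphism $e_\ap\mapsto e_{\tau\ap}$. The fixed-point subalgebra
$\mathfrak k$ of the latter is simple, with Cartan subalgebra $\te_0$. It has type $\mathbf B_{r-1}$ or
$\mathbf F_4$, or type $\mathbf G_2$ if $\tau$ has order $3$. Restriction to $\te_0$ maps $\Pi$ onto the
simple roots and $\Delta^+$ onto the positive roots of $\mathfrak k$ \cite[\S\,8.3]{Kac}, so it preserves
heights. Now $\sigma|_{\mathfrak k}$ fixes $\te_0$ pointwise. It is therefore an element of the maximal torus
of the adjoint group of $\mathfrak k$, of order dividing $m$, and $h$ is adapted to it by \eqref{eq:obs}.
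The number $m^\sharp$ is the same for $\mathfrak k$ and $\g$, except possibly for $\g=\mathbf D_4$ and
$m\ge6$, where there is nothing to prove. It remains to apply Proposition~\ref{prop:adapted} to
$\mathfrak k$.

(3) Let $q=\lfloor\hot(\gamma)/n\rfloor\ge1$, and take a root $\gamma'\preccurlyeq\gamma$ of height $qn$. By
Lemma~\ref{lm:base}, $\gamma'$ is a sum of $q$ roots of height $n$. Since $n=n^\sharp\ge m^\sharp$, part (2)
gives $\gamma(h)\ge\gamma'(h)\ge2q$.

(4) By \eqref{eq:std}, $\dim\g^e_{\sf nil}=\sum_{j\in\BZ_m}(d_j(1)+d_j(2))$. The term with $j=0$ is the number
of simple roots of $\g_0$, which is $\rk\,\g_0-\dim\z(\g_0)$. Each other term is at most $\rk\,\g_0$ by
Lemma~\ref{lm:two}.
\end{proof}

Part (1) also extends the statement on isolated black nodes in \cite[Proposition\,3.9]{P}.

\begin{cl}
If $G{\cdot}e_\sigma$ meets the $(-1)$-eigenspace of an involution $\sigma'$, then every connected component
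of the black part of the Satake diagram of $\sigma'$ has Coxeter number at most $m$.
\end{cl}
\begin{proof}
By Antonyan's criterion (\cite{An}, see \cite[Remark\,2.2]{P}), the hypothesis implies that all black nodes
are zeros of $\D(e_\sigma)$.
\end{proof}

\begin{ex}
The algebra $\mathbf E_8$ has automorphisms of orders $2$, $3$, $5$ with fixed-point subalgebras
$\mathbf D_8$, $\mathbf A_8$, $2\mathbf A_4$. The orbits $G{\cdot}e_\sigma$ are the distinguished orbits
$\mathsf E_8(a_4)$, $\mathsf E_8(a_6)$, $\mathsf E_8(a_7)$, whose centralisers have dimensions $16$, $24$,
$40$. So equality holds in Theorem~\ref{thm:main}(4) in these cases.
\end{ex}

\section{Optimality of the threshold}
\label{sect:opt}

\noindent
There are no roots of height $m$ if $m\ge\cox$. In the remaining range, Theorem~\ref{thm:main}(2) cannot be
improved.

\begin{thm}\label{thm:opt}
For $2\le m<\cox$, there are an inner automorphism $\sigma$ of order at most $m$ and a root $\gamma$ of height
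$m^\sharp-1$ such that $\gamma(h)\le1$ for the dominant characteristic $h$ of $e_\sigma$.
\end{thm}
\begin{proof}
For $m=2$, take the involution in $T$ that equals $-1$ on all simple roots. Then $e_\sigma$ can be chosen in
$[\ut,\ut]$. It is therefore not regular in $\g$, and $\D(e_\sigma)$ has a label at most $1$. It now suffices
to consider those $m\ge3$ for which $m^\sharp\ne(m-1)^\sharp$. Let $\zeta$ be a primitive $m$-th root of unity.

In the classical types, we take for $\sigma$ the conjugation by a semisimple matrix $g$ of size $N$. Then
$e_\sigma$ has one Jordan block on each eigenspace of $g$. The only exception is a $(\pm1)$-eigenspace of even
dimension $d$ in the orthogonal case, which gives the blocks $d-1$ and $1$.

\textbullet\ In types $\mathbf A$ and $\mathbf C$, choose $g$ with exactly $m$ distinct eigenvalues and with
$g^m$ scalar. (In type $\mathbf C$, take $g^m=(-1)^{m+1}$.) Each of the $m$ Jordan blocks contributes
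exactly one eigenvalue of $h$ lying in $\{0,1\}$. Hence $(\nu_a-\nu_{a+m-1})(h)\le1$ for some $a$.

\textbullet\ In types $\mathbf B$ and $\mathbf D$, we need $m=3$ and even $m\ge4$. For $m=3$, let
$\zeta^{\pm1}$ be double eigenvalues of $g$, the rest being $1$. The partition of $e_\sigma$ is $(N-4,2,2)$ in
type $\mathbf B$ and $(N-5,2,2,1)$ in type $\mathbf D$. In the usual coordinates, $h=(\dots,1,1)$ or
$h=(\dots,1,1,0)$, and we take $\gamma=\varepsilon_{r-1}$ or $\gamma=\varepsilon_{r-2}+\varepsilon_r$,
respectively.

For even $m\ge4$, let $-1,\zeta,\zeta^{-1}$ be double eigenvalues, and let the other $m-4$ nontrivial $m$-th
roots of unity be simple eigenvalues. The eigenvalue $1$ then has multiplicity $N-m-2$, which is positive
because $m\le\cox-2$. The partition has parts $N-m-2,2,2,1^{m-2}$ in type $\mathbf B$ and
$N-m-3,2,2,1^{m-1}$ in type $\mathbf D$. So $h=(\dots,1,1,0^k)$, with $k=m/2-1$ or $k=m/2$, respectively. The
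root $\gamma=\varepsilon_{r-k-1}+\varepsilon_{r-k+1}$ has height $m=m^\sharp-1$, and $\gamma(h)=1$.

\textbullet\ For the exceptional types, see Table~\ref{table}. Its column ``nodes'' lists the indices $i$
with Kac coordinate $p_i=1$, all other coordinates being $0$. The diagram $\D(e_\sigma)$ is obtained by moving
the sum of the positive coroots of the subsystem with base $J$ into the dominant chamber. It can also be read
from Dynkin's Tables 16--20 in~\cite{Dy}, or from \cite[8.4]{CM} if $\ap_0\notin J$. Labels and coefficients
of $\gamma$ are listed in the order $\ap_1,\dots,\ap_r$. In each row, $\hot(\gamma)=m^\sharp-1$ and
$\gamma(h)\le1$.
\end{proof}

\begin{table}[ht]
\caption{Extremal automorphisms of the exceptional Lie algebras}\label{table}
\begin{center}\small
\begin{tabular}{>{$}c<{$}|>{$}r<{$} >{$}r<{$} >{$}l<{$} >{$}l<{$} >{$}l<{$} >{$}l<{$}|}
\g & m & m^\sharp & \text{nodes} & \text{type of }J & \D(e_\sigma) & \gamma\\ \hline\hline
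\mathbf G_2 & 3 & 3 & 0,2 & \tilde A_1 & 10 & 11\\
 & 4 & 5 & 0,1 & A_1 & 01 & 31\\ \hline
\mathbf F_4 & 3 & 3 & 2 & A_2+\tilde A_2 & 0200 & 0011\\
 & 4 & 5 & 0,2 & A_1+\tilde A_2 & 0101 & 1120\\
 & 6 & 7 & 0,2,4 & A_1+\tilde A_1 & 0100 & 1122\\
 & 8 & 8 & 0,1,2,4 & \tilde A_1 & 0001 & 1231\\
 & 9 & 11 & 0,1,3,4 & A_1 & 1000 & 1342\\ \hline
\mathbf E_6 & 3 & 3 & 4 & 3A_2 & 000200 & 101000\\
 & 4 & 5 & 0,4 & 2A_2+A_1 & 100101 & 011110\\
 & 6 & 7 & 0,1,4,6 & 3A_1 & 000100 & 111111\\
 & 8 & 8 & 0,1,2,4,6 & 2A_1 & 100001 & 112210\\
 & 9 & 11 & \text{all but }4 & A_1 & 010000 & 112321\\ \hline
\mathbf E_7 & 3 & 3 & 3 & A_5+A_2 & 0002002 & 1010000\\
 & 4 & 5 & 4 & 2A_3+A_1 & 1001010 & 0111100\\
 & 6 & 7 & 0,4,7 & 2A_2+A_1 & 0010010 & 1112100\\
 & 8 & 9 & 1,4,6 & 5A_1 & 1000010 & 0112211\\
 & 9 & 11 & 0,1,4,6 & 4A_1 & 0100001 & 1123210\\
 & 12 & 13 & \text{all but }3,5 & 2A_1 & 0000010 & 1223211\\
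 & 14 & 17 & \text{all but }4 & A_1 & 1000000 & 1234321\\ \hline
\mathbf E_8 & 3 & 3 & 2 & A_8 & 00020020 & 10100000\\
 & 4 & 5 & 6 & D_5+A_3 & 10010101 & 01111000\\
 & 6 & 7 & 0,5 & A_4+A_3 & 00010010 & 11111100\\
 & 8 & 9 & 3,6 & 2A_3+A_1 & 10000101 & 01122110\\
 & 9 & 11 & 4,7 & 3A_2+A_1 & 01000010 & 11232100\\
 & 12 & 13 & 0,1,4,7 & A_2+3A_1 & 00100000 & 11122221\\
 & 14 & 17 & 1,4,6,8 & 5A_1 & 10000001 & 12343210\\
 & 18 & 19 & \text{all but }2,3,5 & 3A_1 & 00000010 & 22343211\\
 & 20 & 23 & \text{all but }4,6 & 2A_1 & 10000000 & 13354321\\
 & 24 & 29 & \text{all but }4 & A_1 & 00000001 & 23465431\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Principal inner automorphisms and the ideals $\ut^{(n)}$}
\label{sect:orbit}

\noindent
Let $\g=\bigoplus_{i\in\BZ}\g\ang i$ be the grading by height, so that $\ut^{(n)}=\bigoplus_{i\ge n}\g\ang i$.
The {\it principal inner automorphism\/} $\vartheta_n\in T$ acts on $\g\ang i$ by
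$\exp(2\pi\sqrt{-1}\,i/n)$. The nilradical of the Borel subalgebra $\be\cap\g^{\vartheta_n}$ of
$\g^{\vartheta_n}$ is contained in $\ut^{(n)}$. We may therefore choose $e_{\vartheta_n}\in\ut^{(n)}$.

\begin{thm}\label{thm:min}
Suppose that $n^\sharp=n$; for instance, $n$ is tame or prime. Then
\[
   G{\cdot}\ut^{(n)}=\ov{G{\cdot}e_{\vartheta_n}}=\bigcap_\sigma\ov{G{\cdot}e_\sigma},
\]
where $\sigma$ ranges over all automorphisms of $\g$ of order at most $n$.
\end{thm}
\begin{proof}
If $\sigma$ has order $m\le n$, then $m^\sharp\le n$. By Theorem~\ref{thm:main}(2), the dominant
characteristic of $e_\sigma$ satisfies $\ut^{(n)}\subset\g({\ge}2)$. Hence
$G{\cdot}\ut^{(n)}\subset\ov{G{\cdot}e_\sigma}$ by \eqref{eq:std}. This applies in particular to
$\sigma=\vartheta_n$. On the other hand, $G{\cdot}\ut^{(n)}$ contains $e_{\vartheta_n}$, and it is closed
because $\ut^{(n)}$ is $B$-stable.
\end{proof}

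If $n$ is tame, then $\Delta\ang n$ is a base of $\Delta^{\vartheta_n}$ by Lemma~\ref{lm:base}. So we can take
for $e_{\vartheta_n}$ the homogeneous element
\[
   e_n=\sum_{\gamma\in\Delta\ang n}e_\gamma\in\g\ang n .
\]

\begin{thm}\label{thm:ideal}
Suppose that $n$ is tame. Then
\begin{itemize}
\item[\sf (i)] the orbit $B{\cdot}e_n$ is dense in $\ut^{(n)}$;
\item[\sf (ii)] an ideal $\mathfrak a\subset\ut$ of $\be$ meets $G{\cdot}e_n$ if and only if
$\mathfrak a\supset\ut^{(n)}$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} By Theorem~\ref{thm:min}, $\ut^{(n)}$ is a linear subspace of $\ov{G{\cdot}e_n}$ passing through
$e_n$. It is therefore contained in the tangent space $[\g,e_n]$. Since $e_n$ is homogeneous, it follows that
$[\g\ang i,e_n]=\g\ang{i+n}$ for all $i\ge0$. Thus $[\be,e_n]=\ut^{(n)}$.

{\sf (ii)} Only the ``only if'' part needs proof. Suppose that the projective variety
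$\{gB\in G/B\mid g^{-1}{\cdot}e_n\in\mathfrak a\}$ is not empty. It is stable under the one-parameter subgroup
$\rho^\vee$, because $e_n$ is homogeneous. Hence it contains a fixed point. As $\rho^\vee$ is regular, this
point has the form $wB$ with $w\in W$.

The roots of $\mathfrak a$ form an upper ideal $K$ of $\Delta^+$, and we have shown that
$w^{-1}\Delta\ang n\subset K$. The set $w^{-1}\Delta\ang n$ is a base of $\Delta^s$ for
$s=w^{-1}\vartheta_nw$, and it consists of positive roots. Every element of $\Delta^s\cap\Delta^+$ lies above
an element of this base, so $\Delta^s\cap\Delta^+\subset K$. By Proposition~\ref{prop:cover}, every root of
height $n$ lies above an element of $\Delta^s\cap\Delta^+$. Hence $\Delta\ang n\subset K$, that is,
$\ut^{(n)}\subset\mathfrak a$.
\end{proof}

We can now prove the converse to Theorem~\ref{thm:main}(2).

\begin{thm}\label{thm:converse}
Suppose that $n$ is tame or $n=2$. For a nilpotent $x\in\g$ with dominant characteristic $h$, the following
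conditions are equivalent:
\begin{itemize}
\item[\sf (a)] $\gamma(h)\ge2$ for all roots $\gamma$ of height $n$;
\item[\sf (b)] $\ut^{(n)}\subset\ov{G{\cdot}x}$;
\item[\sf (c)] $e_\sigma\in\ov{G{\cdot}x}$ for some automorphism $\sigma$ of order at most $n$;
\item[\sf (d)] $e_{\vartheta_n}\in\ov{G{\cdot}x}$.
\end{itemize}
\end{thm}
\begin{proof}
Conditions {\sf (b)}, {\sf (c)} and {\sf (d)} are equivalent by Theorem~\ref{thm:min}, and {\sf (a)} implies
{\sf (b)} by \eqref{eq:std}. Assume {\sf (d)}. If $n$ is tame, then {\sf (a)} follows from \eqref{eq:std} and
Theorem~\ref{thm:ideal}{\sf (ii)} with $\mathfrak a=\g({\ge}2)$.

Let $n=2$, with $\g$ not of type $\mathbf A$ or $\mathbf C$. By Theorem~\ref{thm:main}(2), we may assume that
$x\notin G{\cdot}e_{\vartheta_2}$. It is enough to show that $x$ is even and that the zeros of $\D(x)$ are
isolated. The orbits $G{\cdot}e_{\vartheta_2}$ are listed in \cite[Tables 1 and 2]{P}.

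\textbullet\ In types $\mathbf B$ and $\mathbf D$, the partition of $e_{\vartheta_2}$ is $(a,b,1)$ and
$(a,b,1,1)$, respectively, with $a\ge b$ odd. The partition $\lambda$ of $x$ dominates it, so
$\lambda_1\ge a$ and $\lambda_1+\lambda_2\ge a+b$. Even parts of $\lambda$ have even multiplicity. It follows
that $\lambda_3\le1$, and that $\lambda$ has at most four parts. If $\lambda$ has an even part, then
$\lambda_1=\lambda_2\ge a+1$, which forces $\lambda=(r,r)$ in type $\mathbf D$. So all parts of $\lambda$ have
the same parity, and $x$ is even. In the standard module, the nonzero eigenvalues of $h$ have multiplicity at
most $2$, and the eigenvalue $0$ has multiplicity at most $4$. Thus all simple ideals of $\g^h$ are
isomorphic to $\mathfrak{sl}_2$.

\textbullet\ For $\mathbf G_2,\mathbf F_4,\mathbf E_6,\mathbf E_7,\mathbf E_8$, the orbit
$G{\cdot}e_{\vartheta_2}$ is $\mathsf G_2(a_1)$, $\mathsf F_4(a_2)$, $\mathsf E_6(a_3)$, $\mathsf E_6(a_1)$,
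$\mathsf E_8(a_4)$, respectively. Apart from the regular orbit, the orbits of larger dimension are
$\mathsf F_4(a_1)$ in $\mathbf F_4$; \ $\mathsf E_6(a_1)$ and $\mathsf D_5$ in $\mathbf E_6$; \ $\mathsf E_6$
and $\mathsf E_7(a_i)$, $i\le3$, in $\mathbf E_7$; \ and $\mathsf E_8(a_i)$, $i\le3$, in $\mathbf E_8$. All of
them are even and have isolated zeros, see \cite[8.4]{CM}.
\end{proof}

\begin{cl}
The closure of a nilpotent orbit $G{\cdot}x$ contains $e_\sigma$ for some involution $\sigma$ if and only if
any two adjacent labels of $\D(x)$ add up to at least $2$. For even $x$, this means precisely that the zeros
of $\D(x)$ are isolated.
\end{cl}

\begin{ex}
Neither Theorem~\ref{thm:min} nor Theorem~\ref{thm:converse} holds for all $n$.

a) Let $\g=\mathfrak{so}_{11}$ and $n=4$. Then $\vartheta_4$ is the conjugation by a matrix in which
$1,-1,\sqrt{-1},-\sqrt{-1}$ have multiplicities $3,2,3,3$. So $e_{\vartheta_4}$ has the partition
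$(3,3,3,1,1)$. The multiplicities $3,4,2,2$ give another automorphism $\sigma$ of order $4$, and $e_\sigma$
has the strictly smaller partition $(3,3,2,2,1)$.

b) Let $\g=\mathbf E_8$ and $n=5$. The orbit $G{\cdot}e_{\vartheta_5}=\mathsf E_8(a_7)$ lies in the closure of
the orbit $\mathsf A_6$ \cite[13.4]{Ca}. The zeros of the diagram $20000200$ of $\mathsf A_6$ contain
$\mathbf D_4$, which has a root of height $5$. So {\sf (d)} does not imply {\sf (a)} here.
\end{ex}

\begin{rmk}
If $n^\sharp>n$, then Theorem~\ref{thm:main}(2) still gives $\ut^{(n^\sharp)}\subset\ov{G{\cdot}e_\sigma}$ for
all $\sigma$ of order at most $n$. We do not determine the minimal orbits $G{\cdot}e_\sigma$ in this case.
\end{rmk}

\end{document}
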